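\documentclass{amsart}
\usepackage{amsthm,amssymb,enumerate}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\ee}{\mathbf e}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vn}{\mathbf n}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\eps}{\epsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{Div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\begin{document}

\title[Doubly Periodic Translators]{The Classification of Doubly Periodic Translators of Genus Zero with Four Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

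\begin{abstract}
We classify the embedded, doubly periodic translators for mean curvature flow in $\RR^3$ whose quotient is a sphere with four Scherk-type ends. No symmetry, curvature or graph hypothesis is made. The surfaces form a connected three-parameter family. Each is determined, together with its speed, by its two periods and the spacing of its bottom ends, and it exists exactly when the top period is shorter than the bottom period. The members with equally spaced bottom ends are the Scherk translators. The others are new: they contain no vertical line, and their Gauss curvature changes sign.
\end{abstract}

\maketitle

\section{Introduction}

Let $v>0$. We say that a surface in $\RR^3$ is a {\bf translator with speed $v$} if its mean curvature vector is $-v\,\ee_3^\perp$, so that mean curvature flow moves it straight down with speed $v$. Dilating by $v$ changes the speed to $1$. We study translators that are invariant under a lattice $\Lambda$ of horizontal translations, and we regard them as surfaces in $T\times\RR$, where $T=\RR^2/\Lambda$.

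An end is {\bf Scherk-type} if, for some simple closed geodesic $C$ in $T$, it is the graph over $C\times[R,\infty)$ (a {\bf top end}) or over $C\times(-\infty,-R]$ (a {\bf bottom end}) of a function that tends to $0$ along with its gradient. A translator in $T\times\RR$ is {\bf four-ended} if it is properly embedded, it is diffeomorphic to a sphere with four punctures, its ends are Scherk-type, and its preimage in $\RR^3$ is connected. Genus zero does not allow fewer Scherk-type ends.

By Lemma~\ref{topology-lemma} below, such a surface has two top ends, whose geodesics represent some $\pm\va\in\Lambda$, and two bottom ends, whose geodesics represent some $\pm\vb\in\Lambda$. The {\bf top period} $\va$ and the {\bf bottom period} $\vb$ form a basis of $\Lambda$. The bottom ends cut each low horizontal torus into two annuli. The limiting widths $A,B\ge 0$ of the annuli are the {\bf gaps}. Our result is the following:

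\begin{theorem}\label{main-theorem}
Let $\va,\vb$ be a basis of $\Lambda$, and let $A,B\ge0$ satisfy $A+B=\area(T)/|\vb|$. There is a four-ended translator $M$ in $T\times\RR$ with top period $\va$, bottom period $\vb$ and gaps $A,B$ if and only if
\[
  |\va|<|\vb|.
\]
When this inequality holds, the following are true.
\begin{enumerate}[\upshape (1)]
\item\label{unique-item} The speed $v$ is determined by $\va,\vb,A,B$, and $M$ is unique up to translation. Both depend continuously on the data, and $v\max\{A,B\}<\pi$.
\item\label{scherk-item} If $A=B$, then $M$ is a dilated Scherk translator.
\item\label{new-item} If $A\ne B$, then $M$ contains no vertical line, and its Gauss curvature takes both signs.
\item\label{symmetry-item} $M$ is invariant under rotation by $\pi$ about a vertical axis.
\end{enumerate}
\end{theorem}

Thus the four-ended translators with speed $1$ depend on three parameters: two for the shape of the pair $(\va,\vb)$, and one for the ratio of the gaps.

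The Scherk translators are the two-parameter family of Hoffman, Mart\'in and White~\cite{scherkon}; we recall them in~\S\ref{scherk-section}. They are {\bf semigraphical}, that is, they become graphs when their vertical lines are deleted. The classification of semigraphical translators was begun in~\cite{tridents} and finished in~\cite{mstw}, and the Scherk translators are the only doubly periodic ones. In that theory the vertical lines are part of the hypothesis. They reduce the problem to a boundary value problem for a graph, which is a stable surface. In Theorem~\ref{main-theorem} the hypotheses concern only the topology and the ends, and the vertical lines, when they are present, are a conclusion. Doubly periodic translators of a different kind were obtained by Nguyen~\cite{nguyen}, who desingularized periodic families of grim reaper surfaces.

For minimal surfaces ($v=0$), the corresponding result is part of the theory of Meeks and Rosenberg~\cite{mr-doubly} and of Lazard-Holly and Meeks~\cite{lhm}: an embedded doubly periodic minimal surface of genus zero is one of Scherk's surfaces. There, four ends force $|\va|=|\vb|$ and $A=B$. Theorem~\ref{main-theorem} shows that the speed converts the first equation into an inequality and removes the second.

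We use the continuity method, in the manner of~\cite{lhm} and~\cite{prt}. The main difficulty is to prove that \emph{every} four-ended translator is nondegenerate. There is no holomorphic Gauss map, and when $A\ne B$ the Gauss map has folds. We replace it by a map $(\theta,\gamma)$, built from two Jacobi fields, that turns out to be a homeomorphism onto a cylinder. On that cylinder each Jacobi field has a potential, and the potentials solve a linear elliptic equation. The potential of a horizontal translation is a positive supersolution, so nondegeneracy follows from the maximum principle, although the surface itself is not a graph. The closed $1$-forms we use are related to those in the Calabi-type correspondence of Mart\'inez and Mart\'inez-Trivi\~no~\cite{calabi}. Counting tangencies with vertical planes is in the spirit of the Morse--Rad\'o theory of~\cite{morse-rado}. The comparison in~\S\ref{scherk-section} of two surfaces at points with equal normals is a classical idea of A.~D.~Alexandrov.

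We do not know whether the theorem extends to more than four ends, or whether the tridents of~\cite{tridents} have a similar characterization among singly periodic translators. The construction of our supersolution uses the fact that there are exactly two ends of each kind.

In~\S\ref{ends-section} we collect facts about ends and flux. In~\S\ref{hodograph-section} we construct the map $(\theta,\gamma)$, and in~\S\ref{jacobi-section} we use it to prove nondegeneracy. In~\S\ref{scherk-section} we characterize the Scherk translators. Openness and compactness are proved in~\S\ref{deformation-section} and~\S\ref{compactness-section}, and the proof of Theorem~\ref{main-theorem} is completed in~\S\ref{classification-section}.

\section{Ends and Flux}\label{ends-section}

Let $M$ be a translator with speed $v$, position $X=(x,y,z)$ and unit normal $\nu=(\nu_1,\nu_2,\nu_3)$. Let $S=d\nu$ and $K=\det S$. The translator equation is $\tr S=v\nu_3$. If $\Delta_vf=e^{vz}\Div(e^{-vz}\nabla f)$, then
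\begin{equation}\label{laplacians}
 \Delta_vx=\Delta_vy=0,\qquad \Delta z=-v\nu_3^2,\qquad \Delta e^{-vz}=v^2e^{-vz}.
\end{equation}
A {\bf Jacobi field} is a solution of $\Delta_vf+|S|^2f=0$. Each $\nu_j$ is a Jacobi field. Translators and Jacobi fields are real analytic. At a zero of a nontrivial Jacobi field or of a nontrivial solution of $\Delta_vf=0$, the lowest order Taylor term is a harmonic polynomial. In particular, the critical points of a nonconstant solution of $\Delta_vf=0$ are isolated and have negative index.

The following lemma is standard.

\begin{lemma}\label{ends-lemma}
There is an $\eps>0$ with the following property. Suppose a translator $E$ is the graph of a function $u(s,z)$ over a vertical half-cylinder, where $s\in\RR/\ell\ZZ$ and $z\ge0$ or $z\le0$, and suppose $|Du|+|D^2u|\le\eps$.
\begin{enumerate}[\upshape (1)]
\item There are $u_\infty\in\RR$ and $\delta>0$ such that $u-u_\infty$ and its derivatives are $O(e^{-\delta|z|})$. On a bottom end we may take $\delta=v$. The constants, and $\eps$, are locally uniform in $v$ and $\ell$.
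\item Let $f\not\equiv0$ be $u-u_\infty$, or a bounded Jacobi field, or the difference of two functions such as $u$. Then
\begin{equation}\label{leading}
   f=e^{\lambda z}\bigl(\varphi(s)+o(1)\bigr),\qquad \varphi(s)=d\cos(2\pi ks/\ell-s_0)\not\equiv0,
\end{equation}
for some integer $k\ge0$ and some root $\lambda$ of $\lambda^2-v\lambda=(2\pi k/\ell)^2$. The formula may be differentiated.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $u_s$ and $u_z$ are bounded, and they solve a linear equation that has no zeroth order term and is close to $f_{ss}+f_{zz}-vf_z=0$. Hence they converge exponentially to constants. The constants are $0$, because $\oint u_s\,ds=0$ and because $\oint e^{-vz}u_z(1+|Du|^2)^{-1/2}ds$ is independent of $z$. Consequently each $f$ solves an exponentially small perturbation of $f_{ss}+f_{zz}-vf_z=0$. Separation of variables gives~\eqref{leading} and the rate on a bottom end. (A nontrivial solution cannot decay faster than every exponential; see~\cite{agmon-nirenberg}.)
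\end{proof}

We call $k$ the {\bf order} of $f$ on the end. On a top end, either $k=\lambda=0$, or $k\ge1$ and $\lambda<0$. On a bottom end, either $k=0$ and $\lambda\in\{0,v\}$, or $k\ge1$ and $\lambda>v$.

\begin{lemma}\label{topology-lemma}
A four-ended translator $M$ has two top ends and two bottom ends, and the top and bottom periods form a basis of $\Lambda$. Furthermore, $M$ separates $T\times\RR$.
\end{lemma}

\begin{proof}
The top ends are disjoint, so their geodesics are parallel. The same is true of the bottom ends. Loops around the ends generate $\pi_1(M)$, and $\pi_1(M)\to\Lambda$ is onto because the preimage of $M$ is connected. Thus both kinds of ends occur, and their periods generate $\Lambda$. The oriented loops sum to zero, so the number of ends of each kind is even. Finally, $M$ meets a low horizontal torus in two parallel curves, so its class in $H^1(T\times\RR;\ZZ_2)$ vanishes.
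\end{proof}

From now on $M$ is four-ended, and $\overline M$ is the sphere obtained by adding one point for each end. We use the same name for an end and for its point. We rotate, and change the sign of $\va$ if necessary, so that
\[
  \vb=|\vb|\,\ee_1,\qquad P:=\va\cdot\ee_2>0.
\]
Choose a unit normal $\nu$, and let $U$ be the component of $(T\times\RR)\setminus M$ out of which it points. We let $A$ be the gap that lies in $U$, so $A+B=P$. Let $E_+$ and $E_-$ be the bottom ends on which $\nu$ tends to $\ee_2$ and to $-\ee_2$. Thus, in the direction of increasing $y$, the gap $A$ runs from $E_-$ to $E_+$.

The total flux of $e^{-vz}\nabla y$ through the ends is zero by~\eqref{laplacians}, and the top ends contribute nothing. Hence there is a single constant $c$ such that
\begin{equation}\label{c-definition}
  y=y_\pm\mp \frac cv\,e^{vz}+o(e^{vz})
  \quad\text{and}\quad e^{-vz}\nu_3\to c\qquad\text{on $E_\pm$}.
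\end{equation}
Reversing $\nu$ interchanges $A$ and $B$ and changes the sign of $c$.

\begin{lemma}\label{flux-lemma}
\begin{enumerate}[\upshape (1)]
\item\label{flux-item} The flux $F(h)=\int_{M\cap\{z=h\}}|\nabla z|$ decreases from $2|\vb|$ to $2|\va|$, and
\[
  v\int_M\nu_3^2=2(|\vb|-|\va|),\qquad \int_M|S|^2=8\pi+2v(|\vb|-|\va|).
\]
In particular, $|\va|<|\vb|$.
\item\label{gap-item} $vA\le\pi$ and $vB\le\pi$.
\item\label{zero-gap-item} If $A=0$, then $c<0$. If $B=0$, then $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\eqref{flux-item}, integrate $\Delta z=-v\nu_3^2$, and use $|S|^2=v^2\nu_3^2-2K$ and $\int K=2\pi\chi(M)=-4\pi$.

If a gap were wider than $\pi/v$, its interior would contain the closed slab of a grim reaper surface $z=v^{-1}\log\cos(v(y-y_0))+h$. The portion of $M$ in that slab is bounded below, and it is nonempty because the top ends cross the slab. As $h$ increases from $-\infty$, there is thus a first point of contact, contrary to the strong maximum principle. This proves~\eqref{gap-item}.

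If $A=0$, the difference of the graph functions of $E_+$ and $E_-$ is positive and tends to $0$. Its leading term~\eqref{leading} must therefore be a positive multiple of $e^{vz}$, so $c<0$. The case $B=0$ follows by reversing $\nu$.
\end{proof}

Let $\vn$ be a horizontal unit vector perpendicular to $\va$.

\begin{lemma}\label{count-lemma}
\begin{enumerate}[\upshape (1)]
\item\label{n-item} $\nu\ne\pm\vn$ on $M$, and the graph function of each top end has order $1$.
\item\label{c-nonzero-item} If $c\ne0$, the indices of the critical points of $y$ on $M$ add up to $-2$.
\item\label{c-zero-item} If $c=0$, then $y$ has no critical points, and the graph function of each bottom end has order $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply the Poincar\'e--Hopf theorem on $\overline M$ to $\nabla(\vn\cdot X)$ and to $\nabla y$. Zeros in $M$ have negative index. The index at an end is $1$ if the direction of the vector field converges. It is $1-k$ if the function is, up to a constant, the graph function of that end and has order $k\ge1$.

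For $\vn\cdot X$, the bottom ends contribute $2$ and all other contributions are $\le0$. Since the total is $2$, we get~\eqref{n-item}. For $y$, the top ends contribute $2$. If $c\neq0$, the bottom ends contribute another $2$, which gives~\eqref{c-nonzero-item}. If $c=0$, they contribute at most $0$, which gives~\eqref{c-zero-item}.
\end{proof}

\section{The Hodograph}\label{hodograph-section}

In this section and the next two, we dilate so that $v=1$, and we choose $\nu$ so that $c\ge0$. We orient $M$ by the rotation $Jw=\nu\times w$. For Jacobi fields $f$ and $g$, the $1$-form
\[
  \omega(f,g)=e^{-z}(f\,dg-g\,df)\circ J
\]
is closed. Since $JSJ=S-(\tr S)I$, we have
\begin{equation}\label{three-forms}
 \bigl(\omega(\nu_2,\nu_3),\ \omega(\nu_3,\nu_1),\ \omega(\nu_1,\nu_2)\bigr)=e^{-z}(d\nu-\nu_3\,dX).
\end{equation}
In particular, $\omega(\nu_1,\nu_2)=d(e^{-z}\nu_3)$.

We call a Jacobi field {\bf admissible} if it is bounded and tends to $0$ on the bottom ends. By Lemma~\ref{ends-lemma}, it is then $O(e^z)$ on the bottom ends and has limits on the top ends. The fields $\nu_1$ and $\nu_3$ are admissible, but $\nu_2$ is not. If $f$ and $g$ are admissible, then $\omega(f,g)$ decays exponentially on every end. Since $M$ has genus zero, $\omega(f,g)$ then has a primitive, and the primitive is continuous on $\overline M$.

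Define $r\ge0$, $\theta\in\RR/2\pi\ZZ$, $\sigma$ and $\gamma:\overline M\to\RR$ by
\[
  \nu_1+i\nu_3=re^{i\theta},\qquad \sigma=e^{-z}r^2,\qquad d\gamma=\omega(\nu_3,\nu_1).
\]
Then
\begin{gather}
  d\gamma=e^{-z}(d\nu_2-\nu_3\,dy),\label{dgamma}\\
  d\gamma=-\sigma\,d\theta\circ J,\qquad d\gamma\circ J=\sigma\,d\theta.\label{CR}
\end{gather}
By a {\bf pole} we mean a critical point of $y$ if $c>0$, and a bottom end if $c=0$. The angle $\theta$ is continuous on $\overline M$ minus the poles. Indeed, $\theta$ tends to $0$ or $\pi$ on the top ends, since $\vn\cdot\ee_1\neq0$. If $c>0$, then $\theta$ tends to $\pi/2$ on both bottom ends, since $\nu_1=o(e^z)$ there.

\begin{theorem}\label{hodograph-theorem}
There are exactly two poles $p_+$ and $p_-$, and $\nu(p_\pm)=\pm\ee_2$. If $c>0$, then $K(p_\pm)<0$. Let $\gamma_\pm=\gamma(p_\pm)$. The map
\[
  \Phi=(\theta,\gamma):\overline M\setminus\{p_+,p_-\}\to Z:=(\RR/2\pi\ZZ)\times(\gamma_-,\gamma_+)
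\]
is an orientation-preserving homeomorphism, and it is a diffeomorphism away from the ends.
\end{theorem}

\begin{proof}
By~\eqref{CR}, $\Div(\sigma\nabla\theta)=0$ and $\Div(\sigma^{-1}\nabla\gamma)=0$, and the Jacobian of $\Phi$ is $\sigma|\nabla\theta|^2$. The angle $\theta$ is not constant. Thus on $M$ minus the poles, $\Phi$ is an open map that is locally equivalent to $\zeta\mapsto\zeta^j$ with $j\ge1$, and $\gamma$ has no local extremum.

Nor can $\gamma$ attain its maximum or minimum at an end that is not a pole. Otherwise some regular level set of $\gamma$ would contain a small loop around that end. By~\eqref{CR}, $\theta$ would be strictly monotone on the loop, whereas $\theta$ has a continuous real-valued branch near the end.

Hence the maximum and the minimum of $\gamma$ are attained only at poles, so there are at least two poles. By Lemma~\ref{count-lemma} there are exactly two, and if $c>0$ they are nondegenerate saddle points of $y$. In either case $\theta$ winds once around each pole. Let $p_+$ be the maximum point and $p_-$ the minimum point. Then $\Phi$ is a proper map of degree one onto $Z$.

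A value that is not the image of an end therefore has exactly one preimage, counting multiplicity. By openness, $\Phi$ is injective and unbranched on $M\setminus\{p_\pm\}$, and no point of that set has the same image as an end. Thus $\Phi$ maps $M\setminus\{p_\pm\}$ diffeomorphically onto $Z$ minus the images of the ends. Counting the ends of these two surfaces shows that distinct ends of $M$ have distinct images.

It remains to find $\nu(p_\pm)$. If $c>0$, then $\nu_2$ has a nondegenerate extremum at each pole, and $\nu_3\,dy$ vanishes there to second order. So by~\eqref{dgamma}, $\gamma$ has its maximum where $\nu_2=1$ and its minimum where $\nu_2=-1$. If $c=0$, let $u$ be the graph function of $E_\pm$. Then~\eqref{leading} and~\eqref{dgamma} give
\[
  \pm e^z\frac{\partial\gamma}{\partial z}=-\lambda|Du|^2+u_z^2+o(|Du|^2)<0,
\]
because $\lambda>1$. Thus $p_\pm=E_\pm$.
\end{proof}

We now identify $\overline M\setminus\{p_\pm\}$ with $Z$. If $c>0$, then $E_+$ and $E_-$ are two points on the line $\theta=\pi/2$. Let $\Gamma$ be the closed segment of that line joining them. If $c=0$, let $\Gamma=\emptyset$. The order of the endpoints of $\Gamma$ is crucial, and it is here that we use embeddedness.

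\begin{proposition}\label{order-proposition}
If $c>0$, then $A<\pi$ and $\gamma(E_-)<\gamma(E_+)$.
\end{proposition}

\begin{proof}
Orient $\Gamma$ from $E_-$ to $E_+$. We claim that
\begin{equation}\label{lift}
  \int_\Gamma dy=A.
\end{equation}
(A priori this is true only modulo $P$.) Let $\tau=\va/|\va|$, and let $\vartheta$ be the argument of $\nu\cdot\tau+i\nu_3$. By Lemma~\ref{count-lemma}\eqref{n-item}, $\vartheta$ is continuous on the annulus $M\cup\{E_+,E_-\}$, and $\vartheta(E_-)=\pi$ and $\vartheta(E_+)=0$. Go once around a top end in the direction $\va$. Then $y$ increases by $P$. Also $\vartheta$ decreases by $2\pi$, because the graph function has the form~\eqref{leading} with $k=1$ and $\lambda<0$. Hence
\[
  \eta=dy+\frac P{2\pi}\,d\vartheta
\]
is exact on the annulus. Since $\nu_3>0$ on the interior of $\Gamma$, we have $\int_\Gamma\eta=\int_\Gamma dy-P/2$.

Let $C$ be a closed geodesic parallel to $\va$, other than those of the top ends. Then $M$ meets $C\times\RR$ transversely. The intersection is bounded above, and at low heights it consists of one ray in $E_-$ and one ray in $E_+$. So it contains an arc from $E_-$ to $E_+$. A lift of the arc to a vertical plane is embedded and is disjoint from its translates by multiples of $\va$. Its two rays are therefore consecutive among the lifts of all the rays. Note that $\vartheta$ is the angle of a normal to this planar arc. If the arc crosses the gap $A$, then $y$ changes by $A$ and $\vartheta$ changes by $-\pi$. If it crosses the gap $B$, then $y$ changes by $-B$ and $\vartheta$ changes by $\pi$. In both cases the integral of $\eta$ over the arc is $A-P/2$. This proves~\eqref{lift}.

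Along $\Gamma$ we can write $\nu=(0,\sin\psi,\cos\psi)$, where $|\psi|<\pi/2$ on the interior of $\Gamma$ and $\psi(E_\pm)=\pm\pi/2$. By~\eqref{dgamma},
\[
  d\gamma=e^{-z}\cos\psi\;d(\psi-y).
\]
Since $\gamma$ is strictly monotone on $\Gamma$, so is $\psi-y$, in the same direction. By~\eqref{lift}, the total change of $\psi-y$ is $\pi-A$. This number is thus nonzero, and by Lemma~\ref{flux-lemma}\eqref{gap-item} it is positive.
\end{proof}

\section{Nondegeneracy}\label{jacobi-section}

\begin{theorem}[Nondegeneracy Theorem]\label{nondegeneracy-theorem}
On a four-ended translator, every admissible Jacobi field is a linear combination of $\nu_1$ and $\nu_3$.
\end{theorem}

Let $f$ be a Jacobi field, and let $F_1$ and $F_3$ be local primitives of $\omega(f,\nu_3)$ and $\omega(\nu_1,f)$. We call
\[
  m_f=F_1\cos\theta+F_3\sin\theta
\]
a {\bf potential} of $f$. Let $\Ll$ be the elliptic operator
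\[
  \Ll m=m_{\theta\theta}+m+\sigma^2m_{\gamma\gamma}.
\]

\begin{lemma}\label{potential-lemma}
In the coordinates $(\theta,\gamma)$,
\begin{equation}\label{potential}
  \frac{\partial m_f}{\partial\theta}=F_3\cos\theta-F_1\sin\theta,\qquad
  \frac{\partial m_f}{\partial\gamma}=-\frac fr,\qquad \Ll m_f=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $q=f/r$. Substituting $f=rq$, $\nu_1=r\cos\theta$ and $\nu_3=r\sin\theta$ in the definition of $\omega$, and using~\eqref{CR}, we get
\begin{align*}
  \cos\theta\,dF_1+\sin\theta\,dF_3&=-q\,d\gamma,\\
  \cos\theta\,dF_3-\sin\theta\,dF_1&=\sigma\,dq\circ J=\sigma^2q_\gamma\,d\theta-q_\theta\,d\gamma.
\end{align*}
The first identity gives the two first derivatives of $m=m_f$. The second then gives $m_{\theta\theta}+m=\sigma^2q_\gamma=-\sigma^2m_{\gamma\gamma}$.
\end{proof}

The coefficient $\sigma$ vanishes at the ends, so we need the strong maximum principle in the following form.

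\begin{lemma}\label{touching-lemma}
Let $\phi\ge0$ be a $C^1$ function on a connected open subset of $Z$. Suppose that $\phi$ is smooth and $\Ll\phi=0$ away from the ends. If $\phi$ vanishes at a point, then $\phi\equiv0$.
\end{lemma}

\begin{proof}
If not, then by the usual strong maximum principle the zero is isolated and is an end $(\theta_0,\gamma_0)$. Near it, write
\[
  \phi=\cos(\theta-\theta_0)\,w(t,\gamma),\qquad t=\tan(\theta-\theta_0).
\]
The equation becomes $w_{tt}+\sigma^2\cos^4(\theta-\theta_0)\,w_{\gamma\gamma}=0$, so $\det D^2w\le0$ away from the zero. The function $w$ has a strict minimum at the zero. Hence for each small $\xi\ne0$ in $\RR^2$, the function $w-\xi\cdot(t,\gamma)$ has a local minimum at some nearby point. That point is not the end, since $Dw=\xi\neq0$ there. At that point $D^2w\ge0$, and so $\det D^2w=0$. Thus every small $\xi\neq0$ is a critical value of $Dw$, contrary to Sard's theorem.
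\end{proof}

Adding $\kappa_1\nu_1+\kappa_3\nu_3$ to $f$ changes $(F_1,F_3)$ by $-(\kappa_1,\kappa_3)\gamma$. So if $F_1$ and $F_3$ are defined and continuous at both poles, we can choose $\kappa_1$, $\kappa_3$ and the constants of integration to make them vanish at both poles. We then say that $f$ and $m_f$ are {\bf normalized}. In that case $m_f$ tends to $0$ on $\partial Z$, and by~\eqref{potential},
\begin{equation}\label{integral}
  m_f(\theta,\gamma)=\int_\gamma^{\gamma_\pm}\frac fr\,d\gamma'\qquad\text{near $p_\pm$},
\end{equation}
where $\theta$ is fixed in the integral.

\begin{proposition}\label{barrier-proposition}
For a suitable constant $\kappa$, the Jacobi field $g=\nu_2+\kappa\nu_1$ has a normalized potential $m$ on $Z\setminus\Gamma$ with the following properties.
\begin{enumerate}[\upshape (1)]
\item\label{continuous-item} $m$ is $C^1$ on $Z\setminus\Gamma$, and it extends continuously to $Z$.
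\item\label{kink-item} As $\theta$ increases across the interior of $\Gamma$, the derivative $m_\theta$ jumps by $-c|\vb|$.
\item\label{positive-item} $m>0$ on $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{three-forms} we may take $F_3=e^{-z}\nu_3$, which vanishes at the poles. The form $\omega(\nu_2,\nu_3)=e^{-z}(d\nu_1-\nu_3\,dx)$ decays exponentially on the top ends. On the bottom ends it is $-c\,dx$ plus an exponentially decaying form. Thus it has a primitive on $M\setminus\Gamma$, and we can choose $\kappa$ so that $F_1$ vanishes at both poles.

By~\eqref{potential}, $m$ is $C^1$ at the top ends. Suppose $c>0$. Since $\cos\theta=0$ on $\Gamma$, the function $m$ is continuous across $\Gamma$. Near its endpoints $\Gamma$ is a nodal line of $\nu_1$, so $x$ is bounded along it by Lemma~\ref{ends-lemma}. Hence $F_1$ is bounded, and $m\to c$ at $E_\pm$. This proves~\eqref{continuous-item}.

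By Proposition~\ref{order-proposition}, $E_+$ is the upper endpoint of $\Gamma$ in the $(\theta,\gamma)$-plane. So we pass from the side $\theta<\pi/2$ of $\Gamma$ to the side $\theta>\pi/2$ by going clockwise around $E_+$. On $E_+$ we have $J\ee_3\to\ee_2\times\ee_3=\ee_1$, so the counterclockwise direction around the puncture is that of increasing $x$. Thus $F_1$ jumps by $+c|\vb|$. Since $m_\theta=-F_1$ on $\Gamma$, we get~\eqref{kink-item}.

Since $g(p_\pm)=\pm1$, formula~\eqref{integral} shows that $m>0$ near $\partial Z$. On the lines $\theta=\pm\pi/2$ we have $m=e^{-z}r>0$, and $m=c>0$ at the endpoints of $\Gamma$. So $\{m\le0\}$ is a compact subset of $\{\cos\theta\ne0\}$. If it met a component $W$ of $\{\cos\theta\ne0\}$, then $m/|\cos\theta|$ would attain a minimum $\mu\le0$ on $W$. Since $\Ll\cos\theta=0$, Lemma~\ref{touching-lemma} would give $m\equiv\mu|\cos\theta|$ on $W$, which is false near $\partial W$.
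\end{proof}

\begin{proof}[Proof of Theorem~\ref{nondegeneracy-theorem}]
Let $f$ be admissible. Then $F_1$ and $F_3$ are single-valued and continuous on $\overline M$. We may assume that $f$ is normalized, and we must show that $f\equiv0$. By~\eqref{potential}, it suffices to show that $m_f\equiv0$. Suppose instead that $m_f$ is positive somewhere, as we may after changing the sign of $f$.

By~\eqref{integral}, the ratio $m_f/m$ extends continuously to $\overline M$, with value $f(p_\pm)/g(p_\pm)$ at $p_\pm$. Let $\mu>0$ be its maximum, attained at $p\in\overline M$. Let
\[
   h=\mu g-f,\qquad \phi=\mu m-m_f.
\]
Then $\phi\ge0$ is a normalized potential of $h$. Since $h$ tends to $\pm\mu$ on $E_\pm$, neither $h$ nor $\phi$ vanishes identically. There are four cases.

If $p\in Z\setminus\Gamma$, then $\phi(p)=0$. Since $\phi$ is $C^1$ on the connected set $Z\setminus\Gamma$, this contradicts Lemma~\ref{touching-lemma}.

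If $p$ is in the interior of $\Gamma$, then $\phi$ has a minimum at $p$, whereas $\phi_\theta$ jumps there by $-\mu c|\vb|<0$. This is impossible.

If $p$ is an endpoint of $\Gamma$, then $\phi_\gamma=-h/r$ has one sign near $p$. So $\phi$ is strictly monotone through $p$ along the line $\theta=\pi/2$, and it cannot have a minimum at $p$.

Finally, suppose that $p$ is a pole. If $c=0$, the ratio is $0$ at the poles, so we must have $c>0$. Thus $p\in M$ and $h(p)=0$. The lowest order Taylor term of $h$ at $p$ takes both signs. Since $K(p)<0$, the functions $(\nu_1,\nu_3)$ are coordinates near $p$, and in these coordinates the level curves of $\theta$ are the rays from $p$. So near $p$, the function $h$ is positive on some of those curves and negative on others. By~\eqref{integral}, $\phi$ takes both signs, a contradiction.
\end{proof}

\section{A Characterization of the Scherk Translators}\label{scherk-section}

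We use the following result of Hoffman, Mart\'in and White~\cite[Theorems~3.1 and~4.4]{scherkon}.

\begin{theorem}\label{hmw-theorem}
Consider a parallelogram with two sides of length $L$ parallel to the $x$-axis, with height $w$ and with base angle $\alpha$. There is a translating graph with speed $1$ over it, with boundary value $-\infty$ on those two sides and $+\infty$ on the other two, if and only if $w<\pi$ and $L$ equals a certain finite number $L(\alpha,w)$. The graph is unique up to vertical translation, and $L(\alpha,w)$ is an increasing function of $w$.
\end{theorem}

The graph is bounded by four vertical lines, and it is smoothly asymptotic to the vertical strips over the sides. Rotating it repeatedly by $\pi$ about the lines produces the {\bf Scherk translator} $\mathcal S_{\alpha,w}$. Its quotient by twice the sides of the parallelogram consists of two copies of the graph, and it is four-ended with $A=B=w$.

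\begin{theorem}\label{scherk-theorem}
If $c=0$, then $M$ is a Scherk translator. In particular, $A=B$.
\end{theorem}

\begin{proof}
\begin{claim}\label{negative-claim}
$K<0$, and the Gauss map is a homeomorphism from $\overline M$ to $\Ss^2$.
\end{claim}

By Lemma~\ref{count-lemma}, the graph functions of all four ends have order $1$, so $K<0$ near the ends by~\eqref{leading}. The functions $\theta$ and $\nu_2/r$ are negatively oriented coordinates on $\Ss^2\setminus\{\pm\ee_2\}$. Hence $-K$ has the same sign as
\[
   Q:=\frac{\partial}{\partial\gamma}\left(\frac{\nu_2}r\right)=-m_{\gamma\gamma},
\]
where $m$ is as in Proposition~\ref{barrier-proposition}. Differentiating $\Ll m=0$ twice with respect to $\gamma$ gives
\[
  \Ll^*Q:=Q_{\theta\theta}+Q+(\sigma^2Q)_{\gamma\gamma}=0.
\]
The set $\Omega=\{Q<0\}$ has compact closure in $M$ and has piecewise analytic boundary. If it were nonempty, then
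\[
  0=\int_\Omega(m\,\Ll^*Q-Q\,\Ll m)\,d\theta\,d\gamma=\int_{\partial\Omega}m\,(Q_\theta,\sigma^2Q_\gamma)\cdot N,
\]
where $N$ is the outward normal in the $(\theta,\gamma)$-plane. But the last integral is positive, by the Hopf boundary lemma and because $m>0$. So $Q\ge0$, and then $Q>0$ by the strong maximum principle. Thus $\nu_2/r$ increases strictly from $-\infty$ to $\infty$ on each line $\theta=\text{constant}$. Claim~\ref{negative-claim} is proved.

We may therefore regard $X$ as a function of $\nu$. The four ends correspond to four points of the equator. Write $\bar\nu=(\nu_1,\nu_2,-\nu_3)$ and $\Rr(x,y,z)=(-x,-y,z)$. On the open upper hemisphere, choose lifts to $\RR^3$ of
\[
   X(\nu)\qquad\text{and}\qquad X'(\nu):=\Rr X(\bar\nu).
\]
Each of these maps parametrizes a negatively curved translator by its upward unit normal.

\begin{claim}\label{constant-claim}
$X-X'$ is constant.
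\end{claim}

Consider the difference of heights $\zeta(\nu)=z(\nu)-z(\bar\nu)$. It vanishes on the equator away from the four ends. It also tends to $0$ at the ends. Indeed, on an end of length $\ell$ with horizontal unit tangent $\tau$, formula~\eqref{leading} gives
\[
  \left(\frac{\ell\,\nu\cdot\tau}{2\pi}\right)^2+\left(\frac{\nu_3}\lambda\right)^2=d^2e^{2\lambda z}(1+o(1)),
\]
and the left side is the same for $\nu$ and $\bar\nu$. So $\zeta$ has an extremum in the open hemisphere.

Both surfaces are locally graphs over the $xy$-plane. Use the gradient $\xi\in\RR^2$ as the coordinate on the hemisphere, and let $u^*$ and $u'^*$ be the Legendre transforms of the graph functions. If $w=u^*-u'^*$, then
\[
   X-X'=(Dw,\ \xi\cdot Dw-w).
\]
The Hessians $R$ and $R'$ of $u^*$ and $u'^*$ have negative determinant. The translator equation gives
\[
   \tr(GR^{-1})=\tr(GR'^{-1})=-1,\qquad G=I-\frac{\xi\otimes\xi}{1+|\xi|^2}>0.
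\]
Suppose that $w$ is not affine. At any point $\xi_0$, let $\Theta$ be the first nonzero homogeneous Taylor term of $w$ of degree $j\ge2$. If $j=2$, then $R'^{-1}-R^{-1}$ is nonzero and has $G$-trace zero, so its determinant is negative. Hence $R-R'=R(R'^{-1}-R^{-1})R'$ also has negative determinant. If $j\ge3$, then $R=R'$ at $\xi_0$, and $\tr(R^{-1}GR^{-1}D^2\Theta)=0$. In both cases $\Theta$ is a harmonic polynomial in suitable linear coordinates. The leading term of $\zeta-\zeta(\xi_0)$ is $\xi_0\cdot D\Theta$ if $\xi_0\ne0$, and it is $(j-1)\Theta$ if $\xi_0=0$. Either way it takes both signs. So $\zeta$ has no local extremum, a contradiction. Claim~\ref{constant-claim} is proved.

Let $\nu$ tend to the equator in Claim~\ref{constant-claim}. We see that $(x,y)$ is constant on each of the four arcs of the equator. Thus the disk $D=M\cap\{\nu_3>0\}$, lifted to $\RR^3$, is bounded by four vertical lines. At each end, $D$ is asymptotic to the vertical strip between two consecutive lines. Since the ends have order $1$, those two lines are half a period apart. So the lines pass through the vertices of a parallelogram $\Pi$ with sides $\va/2$ and $\vb/2$.

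Vertical projection is a local diffeomorphism on $D$, and its boundary values go once around $\partial\Pi$. It therefore has degree $0$ outside $\Pi$ and degree $1$ inside, so it maps $D$ diffeomorphically onto the interior of $\Pi$. Thus $D$ is the graph in Theorem~\ref{hmw-theorem}.
\end{proof}

The proof shows that when $c=0$ and $v=1$, the oriented surface $(M,\nu)$ is determined up to translation by $\alpha$ and $w$.

\section{Deformations}\label{deformation-section}

We now let the speed vary, and we dilate so that $\vb=\ee_1$. Let $\Mm$ be the set of triples $(\va,v,M)$, where $M$ is an oriented four-ended translator with speed $v$, top period $\va$ and bottom period $\ee_1$. We identify surfaces that differ by a translation. We also identify the tori for different $\va$ by the linear maps that fix $\ee_1$ and match the top periods. We write $M_i\to M$ if the top periods and the speeds converge and if, after translations, $M_i$ converges to $M$ as an oriented surface, smoothly and uniformly on all of $M$.

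By Lemma~\ref{flux-lemma}, there is a continuous map
\begin{gather*}
  \Psi:\Mm\to\Pp:=\{\va\in\RR^2:|\va|<1,\ \va\cdot\ee_2>0\}\times[0,1],\\
  \Psi(M)=(\va,\rho),\qquad \rho=A/P.
\end{gather*}
The number $c$ is a flux through a compact loop, so it also depends continuously on $M$.

\begin{theorem}\label{open-theorem}
$\Psi$ is a local homeomorphism.
\end{theorem}

\begin{proof}
Fix $M\in\Mm$ with speed $v$ and with $\Psi(M)=(\va,\rho)$. Let $V$ be a vector field along $M$ that is transverse to $M$ and that equals the limit of $\nu$ far out on each end. Fix a small $\delta>0$. Let $\mathcal Y$ be the weighted space of $C^{0,1/2}$ functions that are $O(e^{3vz/4})$ on the bottom ends and $O(e^{-\delta z})$ on the top ends. Let $\mathcal X$ be the corresponding space of $C^{2,1/2}$ functions, enlarged by allowing an additive constant on each top end.

Given $f\in\mathcal X$ and $(v',\va',\rho')$ near $(v,\va,\rho)$, displace $M$ by $fV$. Then use a cutoff function to translate the far part of $E_+$ in the $y$-direction, so that the gap ratio becomes $\rho'$. Let $\Hh(f,v',\va',\rho')\in\mathcal Y$ be the function $\tr S-v'\nu_3$ of the resulting surface, computed in the torus determined by $\va'$. The map $\Hh$ is smooth. At $(0,v,\va,\rho)$ we have $\partial\Hh/\partial v'=-\nu_3$, and the derivative with respect to $f$ is
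\[
   f\mapsto-(\Delta_v+|S|^2)\bigl((V\cdot\nu)f\bigr).
\]
By the Fredholm theory for cylindrical ends~\cite{lockhart-mcowen} and the symmetry of $\Delta_v$, this operator has index zero. Its kernel corresponds to the admissible Jacobi fields, and its image is their annihilator with respect to $\langle f,h\rangle=\int_M fh\,e^{-vz}$. By Theorem~\ref{nondegeneracy-theorem}, those fields are spanned by $\nu_1$ and $\nu_3$.

Choose $\chi\in C^\infty_c(M)$ with $\langle\chi,\nu_1\rangle=1$ and $\langle\chi,\nu_3\rangle=0$. Then $\chi$ and $\nu_3$ span a complement of the image. Let $\mathcal X_0$ be a complement of the kernel. By the implicit function theorem, for each $(\va',\rho')$ near $(\va,\rho)$, the equation
\[
    \Hh(f,v',\va',\rho')=t\chi
\]
has a unique solution $(f,v',t)\in\mathcal X_0\times\RR^2$ near $(0,v,0)$, and the solution depends continuously on $(\va',\rho')$. The first variation formula for the field $\ee_1$ gives $\int\Hh\,\nu_1e^{-v'z}=0$ on the new surface. (The boundary terms are $O(e^{(3v/2-v')z})$ at the bottom and $O(e^{-v'z})$ at the top.) Hence $t=0$, and the new surface is a translator.

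If $\rho'\in[0,1]$, the new surface is embedded. To see this, consider the separation between two neighboring ends. It is a bounded solution of a linear equation with no zeroth order term, and it is positive on a fixed horizontal circle. On the bottom it has a nonnegative limit, and on the top $e^{vz/2}$ is a supersolution. So it remains positive by the maximum principle.

We have produced a continuous local section of $\Psi$ through $M$. Now suppose that $M_i\to M$. By the uniform decay in Lemma~\ref{ends-lemma}, a translate of $M_i$ is given by a function $f_i\to0$ in $\mathcal X$. The kernel is generated by translations in $x$ and $z$, so after a further small translation $f_i\in\mathcal X_0$. Thus $M_i$ belongs to the section for large $i$.
\end{proof}

\section{Compactness}\label{compactness-section}

\begin{theorem}\label{proper-theorem}
$\Psi$ is proper.
\end{theorem}

\begin{proof}
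Let $M_i\in\Mm$ have speeds $v_i$ and lattices $\Lambda_i$, and suppose that $\Psi(M_i)=(\va_i,\rho_i)$ converges to $(\va,\rho)\in\Pp$. Let $\Lambda$ be the limit lattice. We pass to subsequences without comment. By Lemma~\ref{flux-lemma}, the speeds $v_i$ and the integrals $\int|S|^2$ are bounded.

\setcounter{claim}{0}
\begin{claim}\label{loop-claim}
There is an $\ell_0>0$ such that every simple loop in $M_i$ of length less than $\ell_0$ bounds a disk in $M_i$.
\end{claim}

Consider a simple loop that does not bound a disk. If it separates the top ends from the bottom ends, then by~\eqref{laplacians} the flux of $\nabla z$ across it is at least $2|\va_i|$, and so is its length. Otherwise it represents one of the nonzero classes $\pm\va_i$, $\pm\ee_1$, $\pm\va_i\pm\ee_1$. This proves Claim~\ref{loop-claim}.

Let $\kappa_i$ be the maximum of $|S|$ on $M_i$. Since $M_i$ is not a union of annuli, $z$ has a critical point, and $|\tr S|=v_i$ there. So $\kappa_i\ge v_i/\sqrt2$. Lift $M_i$ to $\RR^3$, move a maximum point to the origin, and dilate by $\kappa_i$. The pointed surfaces converge to a complete, connected surface $\Sigma$ with $|S|\le1$ and $|S(0)|=1$. It is a translator or a minimal surface. Since the $M_i$ are embedded, the maximum principle shows that $\Sigma$ has no self-crossings, so its image is embedded.

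\begin{claim}\label{curvature-claim}
The $\kappa_i$ are bounded above and bounded away from $0$.
\end{claim}

If $\kappa_i\to\infty$, then $\Sigma$ is a nonflat embedded minimal surface of genus zero and finite total curvature. By the L\'opez--Ros theorem~\cite{lopez-ros}, it is a catenoid. Its waist gives simple loops in $M_i$ whose lengths $\ell_i$ and total geodesic curvatures tend to $0$. By Claim~\ref{loop-claim}, they bound disks $D_i$, and $\int_{D_i}K\to2\pi$ by the Gauss--Bonnet theorem. But by~\eqref{laplacians},
\[
  \int_{D_i}K\le\frac{v_i^2}4\int_{D_i}\nu_3^2\le\frac{v_i\ell_i}4\to0.
\]

If $\kappa_i\to0$, then the lattices $\kappa_i\Lambda_i$ become dense in $\RR^2$, so $\Sigma$ crosses none of its horizontal translates. Thus for each horizontal vector $\ee$, the Jacobi field $\nu\cdot\ee$ does not change sign on $\Sigma$. Choose $\ee\neq0$ tangent to $\Sigma$ at the origin. Then $\nu\cdot\ee\equiv0$ by the strong maximum principle, so $\Sigma$ is a plane or a grim reaper surface. The first is flat, and the second crosses some of its horizontal translates. Claim~\ref{curvature-claim} is proved.

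\begin{claim}\label{speed-claim}
The $v_i$ are bounded away from $0$.
\end{claim}

Suppose that $v_i\to0$. By Claim~\ref{curvature-claim}, we may omit the dilations. Then $\Sigma$ is a complete, embedded, nonflat minimal surface with bounded curvature, and such a surface is proper~\cite{mr-helicoid}. It does not cross its translates by $\Lambda$. Two disjoint, properly immersed minimal surfaces in $\RR^3$ are planes~\cite{halfspace}, so $\Sigma$ is invariant under $\Lambda$.

The pointed limit $N$ of the $M_i$ themselves covers $\Sigma/\Lambda$. It has genus zero, and $\int_N|K|\le4\pi$ by Lemma~\ref{flux-lemma}. So the covering is finite. Since the $M_i$ are embedded, $N$ is $\Sigma/\Lambda$ or its two-sided double cover. In either case $N$ is the quotient of $\Sigma$ by a sublattice. By the theorem of Lazard-Holly and Meeks~\cite{lhm} quoted in the introduction, $\Sigma$ is a Scherk minimal surface. The bound on total curvature implies that $N$ has exactly four ends, so the periods of its ends all have the same length.

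Loops around the ends of $N$ give four loops in $M_i$ that together bound a connected region. Each is nontrivial in $\Lambda_i$, so each cuts off exactly one end of $M_i$. Hence $|\va|=|\ee_1|=1$, contrary to $(\va,\rho)\in\Pp$. Claim~\ref{speed-claim} is proved.

Thus $v_i\to v>0$. Integrating the last equation in~\eqref{laplacians} over $\{z>h\}$ gives
\[
   v_i\int_{M_i\cap\{z>h\}}e^{-v_i(z-h)}=F(h)\le2,
\]
so the areas of the $M_i$ in horizontal slabs of height $1$ are uniformly bounded.

Fix a small $\eps>0$. Translate $M_i$ vertically so that the lowest point at which $|S|=\eps$ has height $0$. In $\{z\le0\}$ we have $v_i|\nu_3|\le\sqrt2\,\eps$, so $M_i\cap\{z\le0\}$ consists of the two annuli $E_\pm$. Their horizontal sections have bounded length and small curvature. Hence they are graphs to which Lemma~\ref{ends-lemma} applies with uniform constants.

Let $M$ be the pointed limit of the $M_i$, based at those lowest points. It is a connected, oriented, nonflat, properly immersed translator in $T\times\RR$, and $\int_M|S|^2<\infty$. It follows from the curvature bound and elliptic estimates that $|S|\to0$, and hence $\nu_3\to0$, as $z\to\infty$ on $M$. Since $z$ is superharmonic, it has no local minimum. So $M$ contains the limit of at least one of the annuli $E_\pm$.

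Suppose that it contained only one. Then each horizontal section of $M$ would represent $\pm\ee_1$ and so have length at least $1$. The flux $F$ of $M$ would decrease from $1$ to a limit $\ge1$. This forces $\nu_3\equiv0$, so that $M$ is flat, a contradiction. Thus $M$ contains both limits.

For large $h$, the set $M\cap\{z\le h\}$ is connected, and its boundary consists of loops that are close to closed geodesics. Every component of $M_i\cap\{z\le h\}$ contains $E_+$ or $E_-$, so $M_i\cap\{z\le h\}$ converges to $M\cap\{z\le h\}$. The boundary loops of $M_i\cap\{z\le h\}$ are parallel and their classes sum to zero, so their number is even. It is positive because $M_i$ has top ends. Since $M_i$ has genus zero, each loop bounds its own component of $M_i\cap\{z\ge h\}$. That component is noncompact because the loop is nontrivial in $\Lambda_i$. Therefore there are exactly two loops, each represents $\pm\va_i$, and each bounds an annular top end.

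If $h$ is large, then for large $i$ the flux $F(h)$ of $M_i$ is close to $2|\va_i|$, and the two loops have small total geodesic curvature. By~\eqref{laplacians} and the Gauss--Bonnet theorem, the integral of $|S|^2=v_i^2\nu_3^2-2K$ over $M_i\cap\{z\ge h\}$ is small. Hence $|S|$ is uniformly small on $M_i\cap\{z\ge h+1\}$, and Lemma~\ref{ends-lemma} applies to the top ends with uniform constants. Thus the convergence of $M_i$ to $M$ is uniform, and $M$ is a sphere with four Scherk-type ends.

Finally, $M$ covers an embedded surface, and the degree is at most $2$ because $M$ has two bottom ends. If the degree were $2$, the image would have one bottom end with period $\ee_1$ and one top end with period $\va$. Its horizontal sections are homologous mod $2$, so $\va-\ee_1\in2\Lambda$, which is impossible for a basis. Hence $M$ is embedded, and $M_i\to M$ in $\Mm$.
\end{proof}

\section{The Classification}\label{classification-section}

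\begin{theorem}\label{homeomorphism-theorem}
$\Psi:\Mm\to\Pp$ is a homeomorphism. Furthermore, $c$ has the same sign as $A-B$.
\end{theorem}

\begin{proof}
The space $\Mm$ is nonempty because it contains the dilated Scherk translators. By Theorems~\ref{open-theorem} and~\ref{proper-theorem}, $\Psi$ is a covering map. Since $\Pp$ is simply connected, each component $\Cc$ of $\Mm$ is mapped homeomorphically onto $\Pp$.

Fix $\va$, and regard $c$ as a function of $\rho$ on $\Cc$. By Lemma~\ref{flux-lemma}\eqref{zero-gap-item}, it is negative at $\rho=0$ and positive at $\rho=1$. By Theorem~\ref{scherk-theorem}, it can vanish only at $\rho=1/2$. So $c$ has the sign of $\rho-1/2$, and the surface with $\rho=1/2$ is a dilated Scherk translator.

It remains to show that there is only one component. For $0<t<1$, consider the surface in $\Cc$ with $\va=t\ee_2$ and $\rho=1/2$, and let $v(t)$ be its speed. Dilating it by $v(t)$ gives $\mathcal S_{\pi/2,w}$, where
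\[
   w=w(t)=\frac{t\,v(t)}2,\qquad L(\pi/2,w)=\frac{v(t)}2=\frac wt.
\]
Before the dilation, the surface consists of two graphs over rectangles of area $t/4$. So by Lemma~\ref{flux-lemma}\eqref{flux-item},
\[
   2(1-t)=v\int\nu_3^2\le v\int|\nu_3|=\frac{vt}2=w.
\]
Hence $L(\pi/2,w(t))\to\infty$ as $t\to0$. Since $L(\pi/2,\cdot)$ is finite and increasing on $(0,\pi)$, it follows that $w(t)\to\pi$. The function $w(\cdot)$ is continuous, so $\Cc$ contains the point of $\Mm$ given by $\mathcal S_{\pi/2,w}$ for every $w<\pi$ sufficiently close to $\pi$. Therefore any two components of $\Mm$ have a point in common.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
The inequality $|\va|<|\vb|$ is necessary by Lemma~\ref{flux-lemma}. After a rotation and a dilation, Theorem~\ref{homeomorphism-theorem} gives existence, uniqueness and continuous dependence. If $A=B$, then $c=0$, so Theorem~\ref{scherk-theorem} gives Assertion~\eqref{scherk-item}. The bound $v\max\{A,B\}<\pi$ comes from Theorem~\ref{hmw-theorem} if $A=B$. If $A>B$, then $c>0$, and the bound comes from Proposition~\ref{order-proposition}. This proves Assertion~\eqref{unique-item}.

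Suppose that $A\ne B$, so $c\ne0$. By~\eqref{c-definition}, $\nu_3\neq0$ far down the bottom ends, so $M$ contains no vertical line. Let $u$ be the graph function of $E_+$. Then $u_{zz}\sim-cv\,e^{vz}$. The function $u_x$ has mean zero and is asymptotic to the nontrivial Jacobi field $-\nu_1$, so its leading term~\eqref{leading} has $k\ge1$ and $\lambda>v$. Thus the leading term of $u_{xx}u_{zz}-u_{xz}^2$ is a nonzero multiple of $e^{(\lambda+v)z}\varphi'(x)$, which takes both signs. This proves Assertion~\eqref{new-item}.

The rotated surface $\Rr M$ has the same periods and gaps as $M$, so by uniqueness $M$ is invariant under $\Rr$ followed by a translation. The translation is horizontal, since otherwise the square of this isometry would be a vertical period of $M$. This proves Assertion~\eqref{symmetry-item}.
\end{proof}

\begin{corollary}
For a four-ended translator, the following are equivalent: its bottom ends are equally spaced; it contains a vertical line; its Gauss curvature does not change sign; it is a dilated Scherk translator.
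\end{corollary}

\begin{proof}
If $A=B$, all four statements are true, by Theorem~\ref{scherk-theorem} and its proof. If $A\ne B$, all four are false by Theorem~\ref{main-theorem}\eqref{new-item}.
\end{proof}

\end{document}
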